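\documentclass{svproc}
\usepackage{amsmath,amssymb}

\begin{document}
\mainmatter

\title{The threshold for gravitational collapse of matter coupled to scalar field dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The threshold for collapse with scalar field dark energy}
\institute{}
\maketitle

\begin{abstract}
An overdense closed FLRW region containing dark matter and exponential quintessence may collapse or expand forever. Saha, Dey and Bhattacharya plotted the two outcomes in the plane of the initial density $\rho_0$ and the initial potential $V_0$. For a field released from rest, we prove that the outcomes are separated by a single, strictly decreasing, analytic curve $V_c(\rho_0)$. The proof covers minimal coupling for every slope $0<\lambda^2<2$, and an explicit range of non-minimal couplings that includes the one they plotted. Near the curve the turnaround radius diverges as $(V_c-V_0)^{-\Gamma}$, where $\Gamma=\lambda/(\sqrt{8-3\lambda^2}-\lambda)$ does not depend on the coupling. For every interaction $\gamma\rho_me^{-\beta\phi}$ with $\beta,\gamma>0$, the high-density threshold exceeds the minimally coupled one by the factor $(2\beta^2\gamma\ln\rho_0)^{\lambda/\beta}$.
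\end{abstract}

\section{Introduction}
Cosmic structures grow from overdense regions that stop expanding and fall back on themselves. The top-hat model treats such a region as part of a closed FLRW universe, and dark energy can prevent its turnaround. Saha, Dey and Bhattacharya \cite{SDB1,SDB2,SDB3} studied this for a scalar field coupled to dark matter. From region plots they concluded that collapse occurs in a limited part of the $(\rho_0,V_0)$ plane, that a larger $V_0$ requires a smaller $\rho_0$, and that non-minimal coupling enlarges the collapsing part.

The closest analytic work is by Coley and Goliath \cite{CG}, who described the global phase space of the uncoupled closed model. They found that for $\lambda^2<2$ both outcomes occur, and that the curvature scaling solution is a saddle with a separatrix surface. A recent study \cite{AWS} classifies the fixed points for a constant coupling in Bianchi IX models. These results do not say how often a family of initial data crosses the separatrix, or in which direction.

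Here we show that it crosses once and transversally, and we derive the critical exponent and the high-density form of the threshold (Theorems \ref{T1} and \ref{T2}). The main step is a positivity theorem for a Jacobi field along the critical solutions. We borrow three ideas: cosmological solutions are geodesics in minisuperspace \cite{TW,ES}; uniqueness in a shooting problem follows from the sign of the linearized solution \cite{Coffman}; and a critical exponent is fixed by a single unstable mode \cite{KHA}. We use units with $c=8\pi G=1$.

\section{Coupled system}
We take the model of \cite{SDB3}, whose interaction $\gamma\rho_m^\alpha e^{-\beta\phi}$ comes from \cite{BTW}, with the value $\alpha=1$ used in its plots:
\[
V=V_0e^{-\lambda\phi},\qquad \rho_m=\rho_0a^{-3},\qquad \rho_{\rm int}=\gamma\rho_me^{-\beta\phi},\qquad p_m=p_{\rm int}=0 .
\]
Throughout, $0<\lambda<\sqrt2$, and the field is quintessence except in Sect.~\ref{phantom}. Either $\beta,\gamma>0$, or $\beta=\gamma=0$ (minimal coupling). The case $\beta=0<\gamma$ is minimal coupling with $\rho_0$ replaced by $(1+\gamma)\rho_0$.

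\subsection{Spacetime configuration}
The interior metric is $-dt^2+a^2(t)\,d\Sigma^2$, where $d\Sigma^2$ is the metric of the unit three-sphere. In \cite{SDB3} it is matched to a generalized Vaidya exterior, which places no further condition on the interior equations
\begin{equation}
3H^2+\frac{3}{a^2}=\frac12\phi_t^2+V+\rho_m+\rho_{\rm int},\qquad
\phi_{tt}+3H\phi_t=\lambda V+\beta\rho_{\rm int}.
\end{equation}
The region starts with $a=1$, $H>0$ and $\phi=\phi_t=0$. A nonzero initial $\phi$ can be absorbed in $V_0$ and $\gamma$. The admissible data are $V_0,\rho_0>0$ with $V_0+(1+\gamma)\rho_0>3$.

\subsection{Construction of the autonomous system}
A prime denotes $d/d\eta$, where $d\eta=dt/a$. Put
\begin{gather*}
h=a'/a=da/dt,\quad \psi=\phi',\quad y=a^2V,\quad m=a^2\rho_m,\quad z=a^2\rho_{\rm int},\\
M=m+z,\qquad w=y+M-3,\qquad \xi=2h-\lambda\psi .
\end{gather*}
The constraint is $3h^2-\psi^2/2=w$, and
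\begin{equation}\label{sys}
\begin{gathered}
h'=-2h^2-2+y+\tfrac12M,\qquad \psi'=-2h\psi+\lambda y+\beta z,\\
y'=\xi y,\qquad m'=-hm,\qquad z'=-(h+\beta\psi)z .
\end{gathered}
\end{equation}
In particular $\psi>0$ for $\eta>0$. With $y_*=4/(2-\lambda^2)$ we obtain
\begin{equation}\label{xi}
\xi'=-2h\xi+G,\qquad G=(2-\lambda^2)(y-y_*)+m+(1-\lambda\beta)z .
\end{equation}
We also use
\[
\mu=\frac{\lambda}{\sqrt6},\quad \nu=\frac{\beta}{\sqrt6},\quad \Omega=\frac zM,\quad b=\nu\Omega,\quad X=\frac{\psi}{\sqrt6\,h},\quad N=\ln\bigl(\sqrt{V_0}\,a\bigr).
\]
Both $\Omega$ and $b$ are nonincreasing functions of $\phi$ alone. Where $h,w>0$,
\begin{gather}
X_N=3(1-X^2)\Bigl(b-\frac X2+\frac Bw\Bigr),\qquad \phi_N=\sqrt6X,\qquad b_N=-6Xb(\nu-b),\label{X}\\
B=\mu y+b(3-y)-\tfrac12X(y-1).\nonumber
\end{gather}
For $\gamma>0$, the \emph{flat solution} is the solution of (\ref{X}) with $B$ replaced by $0$ and with $X=\phi=0$ initially. After the start it has $0<X<1$. Also $\phi\to\infty$, since otherwise $b$, and then $X$, would stay away from zero. Hence $b\to0$ and $X\to0$. We write this solution as $X_0(\phi)$.

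\begin{proposition}\label{P1}
If $\lambda\beta\le1$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] \emph{Collapse:} $\xi$ has a zero. Then $a$ reaches a maximum $a_{\max}$ and decreases to zero in finite proper time.
\item[(ii)] \emph{Escape:} at some time $\xi>0$ and $y>y_*$. Then $a\to\infty$, $X\to\mu$, and the expansion eventually accelerates.
\item[(iii)] \emph{Critical evolution:} $\xi>0$ and $y<y_*$ at all times. Then $(h,\xi,y,m,z)\to(h_*,0,y_*,0,0)$, where $h_*=\lambda/\sqrt{2-\lambda^2}$.
\end{enumerate}
Outcomes (i) and (ii) persist under small changes of the data.
\end{proposition}

\begin{proof}
The function $\Delta=-6h'=M+2\psi^2-2y$ satisfies
\[
\Delta'=-h(M+8\psi^2+4y)+\psi(6\lambda y+3\beta z),
\]
which is positive when $h\le0$. At a first zero of $h$ we have $\Delta\ge0$, so afterwards $h<0$ and $h'<0$. The solution continues while $a>0$, because $\phi$ increases. The concave decreasing function $a(t)$ therefore reaches zero. Thus turnaround implies collapse, for every $\beta$.

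(i) At the first zero of $\xi$ we have $G\le0$ and $h>0$. Since $G'<0$ whenever $\xi\le0<h$, both $G$ and $\xi$ are negative afterwards, as long as $h>0$. Suppose $h$ stays positive. Then all variables are bounded, the solution exists for all $\eta$, and (\ref{xi}) eventually keeps $\xi$ below a negative constant. So $y\to0$. The constraint gives $\Delta\ge3-3y$, which forces $h$ to vanish, a contradiction.

(ii) By (\ref{xi}) the inequalities $\xi>0$ and $y>y_*$ persist. This step needs only $m+(1-\lambda\beta)z\ge0$ from that time on. As $y_*>2$, (\ref{sys}) keeps $h$ above a positive constant, so $a\to\infty$. If $y$ were bounded, $h$ would be bounded and (\ref{xi}) would keep $\xi$ above a positive constant. Hence $y\to\infty$. The last factor of $X_N$ in (\ref{X}) is then $\mu-X+o(1)$, so $X\to\mu$ and $\Delta/y\to4\mu^2/(1-\mu^2)-2<0$.

(iii) In the remaining case all variables are bounded and $\int\xi\,d\eta<\infty$, so $\xi\to0$. By (\ref{sys}), $\psi$ eventually stays above a positive constant, and so does $h>\lambda\psi/2$. Thus $m,z\to0$. Now (\ref{xi}) gives $y\to y_*$, and (\ref{sys}) gives $h\to h_*$.

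Finally, reaching $h<0$ and reaching $\xi>0$, $y>y_*$ are open conditions. \qed
\end{proof}

\section{Perturbation of the critical solutions}\label{pert}
In this section we assume one of the following:
\begin{enumerate}
\item[(A)] minimal coupling, with any $0<\lambda^2<2$;
\item[(B)] $2/3\le\lambda^2<2$ and $\beta^2\le3/8$, with any $\gamma$;
\item[(C)] $2/3\le\lambda^2<2$, $\beta\le\min(1,1/\lambda)$ and $\gamma\le1$.
\end{enumerate}
Each implies $\lambda\beta\le1$. Case (C) contains the coupling $\beta=\gamma=1$ of \cite{SDB3} for $2/3\le\lambda^2\le1$.

\subsection{Bounds along a critical solution}
Put $q=h(1-X)$ and $r=h(1+X)$, so that $3qr=w$. Write $w=\sum c_i$ and define
\begin{gather*}
(c_i)=(y,m,z,-3),\qquad (e_i^\pm)=\bigl(1\pm\mu,\ \tfrac12,\ \tfrac12\pm\nu,\ \tfrac23\bigr),\\
A^\pm=\sum c_ie_i^\pm=(\tfrac12\pm b)w+D^\pm,\qquad D^\pm=\tfrac12(y-1)\pm[\mu y+b(3-y)] .
\end{gather*}
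Then $q'+2hq=A^-$, $r'+2hr=A^+$ and $qD^+-rD^-=2hB$.

\begin{lemma}\label{L1}
Consider a critical solution. If $\mu\ge1/3$, then $w>0$ and $B>0$ at all times. If $\mu<1/3$, then $w$ has exactly one zero. Before it $w>0$, $D^-<0$ and $B>0$, and after it $X>1$.
\end{lemma}

\begin{proof}
The inequality $\xi>0$ means $X<1/(3\mu)$. For $\mu\ge1/3$ this gives $w>0$. Clearly $B>0$ if $y\le1$. For $y>1$ we have $B>\mu y+b(3-y)-(y-1)/(6\mu)$. The right side is affine in $y$ and positive at $y=1$. At $y_*=2/(1-3\mu^2)$ it equals
\[
\frac{(9\mu^2-1)(1-6\mu b)}{6\mu(1-3\mu^2)}\ge0,
\]
because $6\mu b\le\lambda\beta\le1$.

For $\mu<1/3$ we are in case (A), so $b=0$ and $q'=(\frac32r-2h)q+D^-$. Here $D^-=(\frac12-\mu)y-\frac12$ increases strictly with time. After multiplication by an integrating factor, $q$ decreases while $D^-<0$ and increases afterwards. It starts positive and ends negative, since $X\to1/(3\mu)>1$. So it has one zero, and $D^-<0$ before that zero. There $B=(1-X)\mu y-XD^->0$. \qed
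\end{proof}

\subsection{The Jacobi equation}
A dot now denotes $d/d\tau$, where $d\tau=e^{-2N}d\eta$. Put $u=N-\phi/\sqrt6$, $v=N+\phi/\sqrt6$ and
\[
W=e^{4N}w=e^{6N-\lambda\phi}+\mathcal M(1+\gamma e^{-\beta\phi})e^{3N}-3e^{4N},\qquad \mathcal M=\rho_0\sqrt{V_0}.
\]
The $i$th term $e^{4N}c_i$ is a constant times $\exp(3e_i^+u+3e_i^-v)$. Also $\dot u=e^{2N}q$ and $\dot v=e^{2N}r$. Where $w>0$, the equations of motion are therefore
\begin{equation}\label{geo}
3\dot u\dot v=W,\qquad \ddot u=\ell_v\,\dot u\dot v,\qquad \ddot v=\ell_u\,\dot u\dot v,\qquad \ell=\ln W .
\end{equation}

Let $\delta$ be the derivative in a direction with $\delta V_0\ge0$ and $\delta\rho_0\ge0$, not both zero. Then $\theta=\delta\ln\mathcal M>0$ and $\delta N(0)\ge0$. Define
\[
J=\dot v\,\delta u-\dot u\,\delta v=\sqrt{2/3}\,(\dot\phi\,\delta N-\dot N\,\delta\phi).
\]
Adding a time shift to the variation does not change $J$. By (\ref{geo}),
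\[
K:=\frac{\dot J}{\dot u\dot v}=\ell_u\delta u-\ell_v\delta v+\delta\ln\frac{\dot u}{\dot v},\qquad
\frac{d}{d\tau}\ln\frac{\dot u}{\dot v}=\ell_v\dot v-\ell_u\dot u .
\]
The variation of $\ell$ at fixed $(u,v)$ is $f=\theta M/w$, with $f_u=-3fD^+/w$ and $f_v=-3fD^-/w$. On differentiating $K$, the terms containing $\delta\dot u$, $\delta\dot v$, $\ell_{uu}$ and $\ell_{vv}$ cancel. This leaves
\begin{equation}\label{jac}
\dot K=2\ell_{uv}J+S,\qquad S=\dot vf_v-\dot uf_u=6\theta e^{2N}hMB/w^2 .
\end{equation}

\begin{lemma}\label{L2}
Along a critical solution, $J>0$ for all $\eta>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: comparison.} Suppose $U$ is continuous and piecewise $C^1$ for $\tau>0$, and
\begin{equation}\label{ric}
\mathcal N:=\dot U+\dot u\dot v\,U^2-2\ell_{uv}\le0,\qquad \limsup_{\tau\to0}\ \tau\,\dot u\dot v\,U<1 .
\end{equation}
With $E=K-UJ$, equation (\ref{jac}) becomes
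\[
\dot J=\dot u\dot v\,(UJ+E),\qquad \dot E=-\dot u\dot v\,UE-\mathcal NJ+S .
\]
By Lemma \ref{L1}, $S>0$. So once $J$ and $E$ are positive, they remain positive while $w>0$.

Initially $J=0$ and $\dot J=\sqrt{2/3}\,\ddot\phi\,\delta N\ge0$. If $\dot J(0)=0$, then $\dot K(0)=S>0$. Hence $J$ is asymptotic to a positive multiple of $\tau$ or of $\tau^2$, and the second condition in (\ref{ric}) gives $E>0$ for small $\tau$. It remains to construct $U$, and to treat $w\le0$.

\emph{Step 2: the case $\mu<1/3$.} While $w>0$, take $U=\ell_v/\dot N$, which is bounded near $\tau=0$. From (\ref{geo}) and $\ell_v-\ell_u=-6\mu y/w$,
\begin{align*}
\mathcal N&=(1+X)\bigl[\partial_v(\ell_v-\ell_u)+\tfrac12(1-X)\ell_v(\ell_v-\ell_u)\bigr]\\
&=-\frac{6\mu y}{w}(1+X)\bigl[3(1-\mu)-\tfrac12(1+X)\ell_v\bigr].
\end{align*}
This is negative, because $X<1$ and $\ell_v=\frac32+3D^-/w<\frac32$. So a first positive zero of $J$ can occur only where $X\ge1$.

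Consider $Q=\dot\phi\,\delta\dot\phi-\ddot\phi\,\delta\phi$. It vanishes initially, and $\ddot\phi=\lambda e^{6N-\lambda\phi}$ gives $\dot Q=6\ddot\phi\,(\dot\phi\,\delta N-\dot N\delta\phi)$. Thus $Q>0$ at the supposed zero. A time shift, which changes neither $J$ nor $Q$, makes $\delta N=\delta\phi=0$ there. Varying the constraint $3\dot N^2-\dot\phi^2/2=W$ gives $6\dot N\delta\dot N=Q+\theta e^{4N}M$, and so
\[
\sqrt{3/2}\,\dot J=\frac{\dot\phi}{6\dot N}\bigl[\theta e^{4N}M+(1-X^{-2})Q\bigr]>0 .
\]
This is impossible at a first zero.

\emph{Step 3: the case $\mu\ge1/3$.} Take $U=2(\ell_v-3\chi)/\dot u$ with $\chi=\frac13-\kappa$, where $\kappa$ is to be chosen. By (\ref{geo}),
\[
\mathcal N=\frac{2\dot v}{\dot u}\bigl[\ell_{vv}+(\ell_v-3\chi)(\ell_v-6\chi)\bigr]-\frac{6\dot\chi}{\dot u}.
\]
The bracket equals $9w^{-1}\sum c_i(e_i^--\chi)(e_i^--2\chi)$. Hence
\begin{equation}\label{res}
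\tfrac16q^2\mathcal N=Mp-yp_0+\kappa\bigl[(\tfrac16-3b)w+3D^-\bigr]+2\kappa^2w+q\kappa',
\end{equation}
where $p=\nu b-\frac1{36}$ and $p_0=(\frac23-\mu)(\mu-\frac13)\ge0$. Put
\[
\kappa=k\min(1,M/w),\qquad P(k)=p+(\tfrac16-3b)k+2k^2 .
\]
We claim that $\mathcal N\le0$ for any function $k\ge0$ satisfying
\begin{equation}\label{K}
qk'\le-wP(k),\qquad p\le k(\tfrac12+3b),\qquad b(1+9\mu)\le\tfrac12(3-\mu)+2k(1+3\mu).
\end{equation}

For $y\le3$ we have $\kappa=k$, and (\ref{res}) is at most $(3-y)p-yp_0+3kD^-$. This expression is affine in $y$. It equals $3p-3k(\frac12+3b)\le0$ at $y=0$, and $-3p_0-3k(3\mu-1)\le0$ at $y=3$.

For $3<y<y_*$ we have $\kappa=kM/w$ and $(\ln(M/w))'=-D^+/r-D^-/q$. Then (\ref{res}) equals
\[
\frac Mw\bigl(wP+qk'\bigr)-yp_0+\frac{kM}{w}\Bigl[2D^--\frac qrD^+-2k(y-3)\Bigr].
\]
Here $D^+>0$, since $b<1/2$, and $q/r\ge(3\mu-1)/(3\mu+1)$. Replacing $q/r$ by this lower bound gives an upper bound for the bracket that is affine in $y$. It equals $-3(3\mu-1)\le0$ at $y=3$, and at $y=y_*$ it equals
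\[
\frac{3\mu-1}{1-3\mu^2}\bigl[b(1+9\mu)-\tfrac12(3-\mu)-2k(1+3\mu)\bigr]\le0 .
\]
This proves the claim.

\emph{Step 4: the choice of $k$ for $\nu\le1/4$.} We have
\begin{equation}\label{P}
P(k)=b(\nu-\tfrac14)+(\tfrac12-3b)(k-\tfrac1{12})+2(k-\tfrac1{12})^2 .
\end{equation}
The constant $k=1/12$ satisfies (\ref{K}), because $P\le0$, $p<b/4$ and $b(1+9\mu)<(1+3\sqrt3)/4<5/3$. The function $U$ is bounded near $\tau=0$. This completes cases (A) and (B).

\emph{Step 5: the choice of $k$ in case (C) with $\nu>1/4$.} Now $\Omega\le1/2$, $\nu^2\le1/6$ and $\mu\nu\le1/6$. So $b(1+9\mu)\le\nu/2+3/4<1$, and the third condition in (\ref{K}) holds for any $k\ge0$. We build $k$ from the flat solution:
\[
k_0(\phi)=\frac{b(1+X_0)}{2X_0}-\frac16 .
\]
Equations (\ref{X}) with $B=0$ give
\begin{equation}\label{k0}
-\frac{\sqrt6\,X_0}{3(1+X_0)}\frac{dk_0}{d\phi}=b(\nu-b)+\frac{b(1-X_0)}{2X_0^2}\Bigl(b-\frac{X_0}2\Bigr)=P(k_0).
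\end{equation}

We need two comparisons. First, $X\ge X_0$ at equal $\phi$. Indeed, $B>0$ makes $X>X_0$ for small $\phi>0$ and excludes a first contact. Second, $X_0\le g:=4\nu\Omega(1-\Omega)$. This holds strictly at the start, and at a contact
\[
(X_0-g)_N=-3b(1-2\Omega)\bigl[1-g^2-32\nu^2\Omega(1-\Omega)^2\bigr]<0,
\]
because the bracket is at least $\frac56-\frac{64}{81}>0$. The second comparison gives $k_0\ge b/2+\Omega/8-1/24$. Since $\sqrt6\,b\le\Omega\le1/2$,
\begin{equation}\label{k2p}
k_0-2p\ge\frac1{72}-\Bigl(\frac2{\sqrt6}-\frac12-\frac{\sqrt6}8\Bigr)b>0 .
\end{equation}

As $\phi\to0$ we have $k_0\to\infty$, so $P(k_0)>0$. Let $\phi_1\le\infty$ be the first zero of $P(k_0)$. Put $k=k_0$ for $\phi\le\phi_1$, and $k=k_1:=k_0(\phi_1)$ afterwards. Then $k>0$, since by (\ref{k2p}) a zero of $k_0$ would have $P=p<0$. The second condition in (\ref{K}) follows from (\ref{k2p}), as $p$ decreases.

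For $\phi<\phi_1$, equation (\ref{k0}) and $qh=w/(3(1+X))$ give the first condition:
\[
qk'=-wP\,\frac{X(1+X_0)}{X_0(1+X)}\le-wP .
\]
For $\phi>\phi_1$ we must show $P(k_1)\le0$. By (\ref{P}), $P(k)>0$ for all $k\ge1/12$. This is clear if $b\le1/6$. If $b>1/6$, then $\nu>1/3$ and $P>\frac1{72}-\frac18(3b-\frac12)^2>0$. Hence $k_1<1/12$. Now $P(k_1)$ is affine in $b$, vanishes at $b(\phi_1)$, and equals $2(k_1-\frac1{12})(k_1+\frac16)<0$ at $b=0$. Since $b$ decreases, $P(k_1)\le0$ after $\phi_1$.

It remains to check the second condition in (\ref{ric}). As $\eta\to0$ we have $X_0^2\sim\sqrt6\,b\phi\sim3b(\mu y+bM)\eta^2$. Therefore
\[
\tau\,\dot u\dot v\,U\to\min\Bigl(1,\frac Mw\Bigr)\sqrt{\frac{bw}{\mu y+bM}}\le\sqrt{\frac{bM}{\mu y+bM}}<1,
\]
with all quantities evaluated at $\eta=0$. \qed
\end{proof}

\subsection{Crossing of the separatrix}
Regard (\ref{sys}) as an analytic system for $Y=(h,\xi,s,m,z)$, where $s=\ln y$, and omit $z$ for minimal coupling. At the limit point of Proposition \ref{P1}(iii), the eigenvalues are
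\[
\sigma=\sqrt{h_*^2+4}-h_*,\qquad -h_*,\qquad -\sigma-2h_*,\qquad -4h_*,\qquad -h_*(1+2\beta/\lambda).
\]
The uncoupled saddle is the one in \cite{CG}. Its local stable manifold is an analytic hypersurface $\Theta=0$, with $d\Theta\ne0$. On the unstable eigenvector $\delta\xi=\sigma\,\delta s$, and we orient $\Theta$ to increase with $s$ along it. Orbits close to the saddle with $\Theta>0$ leave with $\xi>0$ and $y>y_*$, so they escape. Those with $\Theta<0$ leave with $\xi<0$, so they collapse.

Near a critical datum, put $F(V_0,\rho_0)=\Theta(Y(\eta_0))$ for a fixed large $\eta_0$. This function is analytic, and its sign decides the outcome.

\begin{lemma}\label{L3}
At a critical datum, $\partial F/\partial V_0>0$ and $\partial F/\partial\rho_0>0$.
\end{lemma}

\begin{proof}
We use the following standard fact \cite[Ch.~X]{Hartman}. If the matrix of a linear system converges, each nonzero solution has an exponential rate equal to the real part of an eigenvalue of the limit, and its direction approaches the corresponding invariant subspace.

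Take the variation at fixed $\eta$. Since $\delta s=2\delta N-\lambda\delta\phi$, Lemma \ref{L2} says that
\begin{equation}\label{pos}
\psi\,\delta s-\xi\,\delta\phi>0\qquad(\eta>0).
\end{equation}
Suppose $\delta F<0$. Then $\delta s=-e^{(\sigma+o(1))\eta}$, while $\delta\phi=\int\delta\psi\,d\eta$ grows at most at the same rate. As $\xi$ decays exponentially and $\psi\to2h_*/\lambda>0$, this contradicts (\ref{pos}).

Suppose $\delta F=0$. Then $\delta Y$ is tangent to the stable manifold and decays exponentially, so $\delta\phi$ converges. A constant time shift makes its limit zero. The identity $ym^2=\mathcal M^2e^{-\lambda\phi}$ then gives $\delta m/m\to\theta>0$. So $\delta Y$ has rate $-h_*$, which is the largest stable eigenvalue and is simple. Its eigenvector, read off from (\ref{xi}), gives $\delta s/\delta m\to-1/(h_*^2+4)$. The same argument applied to $Y'$ gives $\xi=O(m)$. Thus the left side of (\ref{pos}) is asymptotic to a negative multiple of $m$, again a contradiction. \qed
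\end{proof}

\section{Results}
\subsection{The threshold curve and the critical exponent}
We consider densities with $(1+\gamma)\rho_0>2$. This includes every region that is initially decelerating.

\begin{theorem}\label{T1}
Assume (A), (B) or (C). There is a real-analytic function $V_c(\rho_0)$ on $\rho_0>2/(1+\gamma)$, with
\[
\frac{dV_c}{d\rho_0}<0,\qquad \frac{4}{(1+\gamma)^2\rho_0^2}<V_c(\rho_0)<\frac{4}{2-\lambda^2},
\]
such that admissible data collapse if $V_0<V_c$ and escape if $V_0>V_c$. For $V_0=V_c$ the region coasts, with $da/dt\to\lambda/\sqrt{2-\lambda^2}$. For fixed $\rho_0$, as $V_0\uparrow V_c$,
\begin{equation}\label{exp}
\ln a_{\max}=\Gamma\ln\frac1{V_c-V_0}+O(1),\qquad \Gamma=\frac{\lambda}{\sqrt{8-3\lambda^2}-\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Data with $V_0\ge y_*$ escape. Put $\tilde\rho=(1+\gamma)\rho_0$. During expansion,
\[
\bigl[3a(h^2+1)-V_0a^3\bigr]_N=3a\bigl(y-V_0a^2-\tfrac12\psi^2\bigr)<0\qquad(a>1),
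\]
so $3h^2<V_0a^2+\tilde\rho/a-3$. If $V_0\le4/\tilde\rho^2$, then $a$ cannot reach $\tilde\rho/2$, and the region collapses by Proposition \ref{P1}. The value $V_0=4/\tilde\rho^2$ is admissible because $\tilde\rho>2$.

Both outcomes are open, so there is a critical value between $4/\tilde\rho^2$ and $y_*$. By Lemma \ref{L3}, each critical value is isolated, with collapse just below it and escape just above it. The interval between two consecutive critical values would be a union of two disjoint nonempty open sets. So the critical value is unique. The implicit function theorem and Lemma \ref{L3} give analyticity and $dV_c/d\rho_0<0$.

For (\ref{exp}), choose coordinates $(\Theta,Z)$ near the saddle in which the unstable manifold is $Z=0$. Then
\[
\Theta'=\Theta\,[\sigma+O(|\Theta|+|Z|)],\qquad h=h_*+O(|\Theta|+|Z|).
\]
While the orbit is near the saddle, $|\Theta|$ grows and $|Z|$ decays exponentially. The error terms therefore have uniformly bounded integrals. The passage lasts a conformal time $\sigma^{-1}\ln(1/|F|)+O(1)$, during which $\ln a$ increases by $(h_*/\sigma)\ln(1/|F|)+O(1)$.

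As $V_0\uparrow V_c$, the exit point tends to a point of the unstable manifold with $m=z=0$, $\xi<0$ and $G<0$. By the proof of Proposition \ref{P1}(i), the orbit of that point reaches $h<0$ in finite time. So the remaining increase of $\ln a$ is bounded. Finally, $|F|/(V_c-V_0)$ has a positive limit by Lemma \ref{L3}, and $h_*/\sigma=\Gamma$. \qed
\end{proof}

This proves, for a field released from rest, the inverse relation between $V_0$ and $\rho_0$ seen in \cite{SDB3}. For $\lambda=1$ the exponent is $(1+\sqrt5)/4$. With a cosmological constant, the turnaround radius of a given mass is bounded \cite{PT}. By (\ref{exp}), this model has no such bound for any slope $0<\lambda<\sqrt2$.

\subsection{Effect of the coupling}
The next result places no restriction on the size of the coupling. Put $R=1$ for minimal coupling, and $R=(2\beta^2\gamma\ln\rho_0)^{\lambda/\beta}$ for $\beta,\gamma>0$.

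\begin{theorem}\label{T2}
For each $0<\lambda<\sqrt2$ there is a finite constant $C(\lambda)\ge4$, independent of $\beta$ and $\gamma$, with the following property. Fix $c>0$ and let $V_0=cR/\rho_0^2$. For all large $\rho_0$, the region collapses if $c<C(\lambda)$ and escapes if $c>C(\lambda)$. In particular, under the hypotheses of Theorem \ref{T1},
\[
V_c(\rho_0)\sim C(\lambda)\,R\,\rho_0^{-2}\qquad(\rho_0\to\infty).
\]
\end{theorem}

\begin{proof}
\emph{The limiting family.} Put $\zeta=1/m$ and $\omega=y/m$. For minimal coupling, $(\zeta,\omega,X)$ obey an analytic autonomous system in $N$, consisting of $\zeta_N=\zeta$, $\omega_N=(3-6\mu X)\omega$ and (\ref{X}). Its eigenvalues at the origin are $1$, $3$ and $-3/2$. The unstable manifold is an analytic graph $X=\omega[\frac23\mu+O(\zeta+\omega)]$. On it, $ym^2=\omega/\zeta^3$ obeys a regular equation in $\zeta$. Its orbits with $\zeta,\omega>0$ are therefore labelled analytically by $c=\lim_{\zeta\to0}ym^2$.

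Normalize $\phi\to0$ as $\zeta\to0$. Then $\mathcal M=\sqrt c$ and $\phi=\frac29\lambda c\,\zeta^3(1+O(\zeta))$. Increasing $c$ at fixed $\zeta$ gives $\delta N=\theta$ and $\delta\phi\sim2\theta\phi$. Hence $J\sim\sqrt{2/3}\,\theta\dot N\phi>0$ and $J_N/J\to9/2$. Both functions $U$ used in case (A) have $\dot u\dot v\,U/\dot N\to3/2$. So $J$ and $E$ are positive at early times, and also $Q\to0$.

The proofs of Proposition \ref{P1} and Lemmas \ref{L1}--\ref{L3} therefore apply to this family. Small $c$ gives collapse, because $c=0$ is closed dust. Points of the graph with small $\omega$ and $\omega/\zeta>y_*$ escape. As in Theorem \ref{T1}, a unique value $c=C(\lambda)$ separates collapse from escape.

\emph{Convergence to the family.} Let $T=\ln\rho_0$. The given solutions have $\zeta=a/\rho_0$ and $\omega=cRe^{-\lambda\phi}\zeta^3$. While these are small, $w>0$ and $B/w=O(\zeta+\omega)$. By (\ref{X}),
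\begin{equation}\label{Psi}
\Psi=\phi+\tfrac{2\sqrt6}{3}\operatorname{artanh}X-2\sqrt6\int\frac Bw\,dN
\qquad\text{satisfies}\qquad \Psi_N=2\beta\Omega,
\end{equation}
where the integral starts at $a=1$.

Consider first the stage $0\le\ln a\le T-\sqrt T$. There both the supremum and the integral of $|B/w|$ tend to zero as $T\to\infty$. For minimal coupling, $X$ and $\phi$ then tend to zero. For $\gamma>0$, the solution converges to the flat solution on bounded intervals of $\ln a$. Moreover, $\Omega$ decreases, and $X$ decreases whenever it exceeds $2(b+B/w)$. So for each small $d>0$ we have $X,\Omega<d$ after a number of e-folds independent of large $T$. On the rest of the stage,
\[
(e^{\beta\Psi})_N=2\beta^2\gamma(1-\Omega)e^{\beta(\Psi-\phi)}=2\beta^2\gamma\,(1+O(d)).
\]
Thus $e^{\beta\phi}\sim2\beta^2\gamma T$ at the end of the stage. In both cases, $X\to0$ and $Re^{-\lambda\phi}\to1$ there.

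The second stage runs up to a small fixed $\zeta$ and lasts at most $\sqrt T$ e-folds. During it $\Omega=O(1/T)$ and $\omega\le2c\zeta^3$. By (\ref{Psi}) and the monotonicity of $\phi$, both $X$ and $\ln(ym^2/c)$ are $O(\zeta)+o(1)$. Hence every subsequential limit is minimally coupled, with $X\to0$ and $ym^2\to c$ as $\zeta\to0$. It is the member $c$ of the limiting family.

If $c<C(\lambda)$, that member reaches $h<0$. If $c>C(\lambda)$, it reaches $\xi>0$, $y>y_*$. The given solutions do the same for large $\rho_0$, with $z/m$ small and nonincreasing. The proof of Proposition \ref{P1} then gives collapse or escape, even if $\lambda\beta>1$. The bound $C(\lambda)\ge4$ follows from case (A) of Theorem \ref{T1}. \qed
\end{proof}

The collapse region thus extends to arbitrarily large densities. There every coupling with $\beta,\gamma>0$ enlarges it, by a power of $\ln\rho_0$. For $\lambda=\beta=\gamma=1$ the factor is $2\ln\rho_0$.

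At a fixed density, however, coupling can also shrink the region. For $\beta=0<\gamma$ the threshold is the minimally coupled one evaluated at $(1+\gamma)\rho_0$, which is strictly lower by Theorem \ref{T1}. Escape is an open condition. So for small $\beta>0$ there are data that collapse without the coupling and escape with it.

\subsection{The phantom field and the remaining cases}\label{phantom}
For a phantom field, turnaround does not lead to collapse in the above sense. The constraint becomes $3\dot N^2+\dot\phi^2/2=W$, with
\[
\ddot N=\tfrac12e^{4N}(w+y-1),\qquad \ddot\phi=-e^{4N}(\lambda y+\beta z).
\]
So $|\dot\phi|$ increases. Whenever $a\le\rho_0/5$ we have $w\ge2$, and hence $\ddot N\ge W/4\ge\dot\phi^2/8$. No contracting phase can therefore reach $a=0$.

We have not determined the turnaround threshold for the phantom field, nor treated $\alpha\ne1$ or a field that starts in motion. For couplings outside (A)--(C), Theorem \ref{T2} locates the transition at high density, but we have not proved that it is a single curve.

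\end{document}
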